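\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Rise}{\mathrm{Rise}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Schur delta operators at $t=0$]
{A short proof of the Hall-Littlewood expansion of Schur delta operators at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haglund, Rhoades, and Shimozono expanded $\omega\Delta'_{s_\nu}e_n|_{t=0}$ in dual
Hall-Littlewood functions for every partition $\nu$. We derive their formula from the
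principal specialization of a Hall-Littlewood polynomial, the substitution
$q\mapsto 1/q$, and a one-step bijection between multisets and pairs of sets.
The proof does not use the Macdonald expansion of $e_n$, skewing recursions,
the inversion of a triangular system, or any alternating $q$-series.
One further lemma yields the Delta Conjecture at $t=0$.
\end{abstract}

\keywords{Delta operator, Hall-Littlewood function, principal specialization}
\maketitle

\section{Introduction and Main Results}
\label{Introduction}

Write $\Lambda$ for the algebra of symmetric functions in $\xx=(x_1,x_2,\dots)$ with
coefficients in $\QQ(q,t)$, and $\{\widetilde H_\mu\}$ for its basis of modified Macdonald
functions. Give the cell in row $i$ and column $j$ of a Ferrers diagram the weight
$q^{j-1}t^{i-1}$. For a symmetric function $f$ with rational coefficients, the
{\em delta operator} $\Delta'_f$ is the linear map on $\Lambda$ which scales
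$\widetilde H_\mu$ by the value of $f$ at the weights of the cells of $\mu$ other than
$(1,1)$. For instance,
\begin{equation*}
\Delta'_f\,\widetilde H_{(3,1,1)}=f(q,q^2,t,t^2)\cdot\widetilde H_{(3,1,1)}.
\end{equation*}

The {\em Delta Conjecture} of Haglund, Remmel, and Wilson \cite{HRW} equates
$\Delta'_{e_{k-1}}e_n$ with two lattice path generating functions, $\Rise_{n,k-1}$ and
$\Val_{n,k-1}$. The first equality is now a theorem \cite{BHMPS,DM}. By work of
Wilson \cite{Wilson} and Rhoades \cite{Rhoades}, the two generating functions have a common
value $C_{n,k}$ at $t=0$. Haglund, Rhoades, and Shimozono \cite{HRS1} showed that
$\omega C_{n,k}$ equals
\begin{equation}
\label{G-definition}
G_{n,k}=G_{n,k}(\xx;q):=\sum_{\substack{\mu\vdash n\\ \ell(\mu)=k}}
q^{\overline b(\mu)}\qbin{k}{m(\mu)}Q'_\mu(\xx;q).
\end{equation}
Here $Q'_\mu=\sum_\lambda K_{\lambda,\mu}(q)s_\lambda$ is the dual Hall-Littlewood function,
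$b(\mu)=\sum_i(i-1)\mu_i$, $\overline b(\mu)=b(\mu)-\binom{\ell(\mu)}2$, and the
$q$-multinomial coefficient is formed from the part multiplicities of $\mu$.
Garsia, Haglund, Remmel, and Yoo \cite{GHRY} then proved that
$\omega\Delta'_{e_{k-1}}e_n|_{t=0}=G_{n,k}$, which settled the conjecture at $t=0$.
The subject of this paper is the extension of their formula from columns to all shapes.

\begin{theorem}[Haglund-Rhoades-Shimozono {\cite[Thm.~1.2]{HRS2}}]
\label{main-theorem}
For every $n\geq1$ and every partition $\nu$,
\begin{equation}
\label{main-equation}
\omega\Delta'_{s_\nu}e_n|_{t=0}=\sum_{k=\ell(\nu)+1}^{|\nu|+1}P_{\nu,k-1}(q)
\sum_{\substack{\mu\vdash n\\ \ell(\mu)=k}}q^{\overline b(\mu)}\qbin{k}{m(\mu)}Q'_\mu,
\end{equation}
where
\begin{equation}
\label{P-definition}
P_{\nu,k-1}(q)=q^{|\nu|-\binom k2}\sum_{\substack{|\rho|=|\nu|\\ \ell(\rho)=k-1}}
q^{b(\rho)}\qbin{k-1}{m(\rho)}K_{\nu,\rho}(q).
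\end{equation}
\end{theorem}

The statement in \cite{HRS2} also allows $n=0$. In that case both sides vanish if
$\nu\neq\varnothing$, while the pair $n=0$, $\nu=\varnothing$ reads $1=0$ and has to be
excluded.

The earlier proofs of Theorem~\ref{main-theorem} spend most of their effort on the column
case $\nu=(1^{k-1})$. They begin by expanding $e_n$ in the Macdonald basis and evaluating the
arm-and-leg products in its coefficients at $t=0$. From there, \cite{HRS2} compares two
recursions for the skewing operators $e_j^\perp$ by means of ${}_3\phi_2$ transformations,
and then appeals to the formula $\omega C_{n,k}=G_{n,k}$ of \cite{HRS1}.
The shortest earlier route that we know is that of \cite{GHRY}, extended to all $\nu$ in
\cite{GLRY,HRS2}. It writes both sides as combinations of the kernels $h_n[X(1-q^i)]$.
The coefficients are obtained by solving a triangular system; one alternating sum verifies the
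solution, and a second, evaluated as a ${}_2\phi_1$, matches the two sides.
Other proofs of the Delta Conjecture at $t=0$ appear in \cite{DIV1,DIV2}.

We need none of these computations. With $A=\frac{1-u}{1-q}$, our proof rests on three
identities:
\begin{equation*}
h_n[XA]=\sum_k e_k[A]\,G_{n,k},\qquad
e_n[XA]=\sum_r h_r[A]\,E_{n,r},\qquad
h_r[A]=\sum_k e_k[A]\,e_{k-1}(q,\dots,q^{r-1}).
\end{equation*}
The first comes from a sum over the symmetric group in which only one term is nonzero.
The second is the first with $q$ replaced by $1/q$, and its coefficients $E_{n,r}$ are
eigenvectors of the delta operators at $t=0$. The third is the $q$-Vandermonde identity, in a
form which has a direct bijective proof. The point is that {\em the coefficients in the third
identity are the eigenvalues of $\Delta'_{e_{k-1}}$}. Substituting it into the second therefore
gives
\begin{equation}
\label{generating-identity}
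e_n[XA]=\sum_{k\geq1}e_k[A]\cdot\Delta'_{e_{k-1}}e_n|_{t=0},
\end{equation}
and the column case is read off by comparison with the first. The first identity also supplies
the coefficients $P_{\nu,k-1}$.

The ingredients are not new. Expanding one kernel in the Hall-Littlewood bases for both $q$ and
$1/q$ is the idea of \cite{GHRY}. The $E_{n,r}$ are the functions of Garsia and Haglund
\cite{GH}, and Can \cite{Can} gave their Hall-Littlewood expansion. Our last step, from columns
to arbitrary $\nu$, is a shortened form of the argument in \cite{HRS2}, which \cite{GLRY}
attributes to Haglund. Formulas inverse to \eqref{generating-identity}, which write
$\Delta'_{e_{k-1}}e_n|_{t=0}$ in terms of the kernels, are implicit in \cite{GHRY} and are used
in \cite{Zhu}. What we add is the direct derivation of \eqref{generating-identity}, which makes
the inversion unnecessary. No result of these papers is assumed in our proofs.

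A short count shows that the $C_{n,k}$ also satisfy \eqref{generating-identity}. This recovers
the two earlier results mentioned above.

\begin{theorem}[\cite{GHRY,HRS1}]
\label{delta-zero}
For $1\leq k\leq n$ we have $\Delta'_{e_{k-1}}e_n|_{t=0}=C_{n,k}=\omega G_{n,k}$.
\end{theorem}

Section~\ref{OMP} and Lemma~\ref{insertion-lemma} are needed only for Theorem~\ref{delta-zero}.

\section{Background}
\label{Background}

\subsection{Symmetric functions}
Our notation follows \cite{Hagbook,Macdonald}. The Schur functions are orthonormal for
$\langle\cdot,\cdot\rangle$, and $\omega$ is the involution with $\omega p_a=(-1)^{a-1}p_a$;
it exchanges $e_n$ and $h_n$. If $\mu$ has $k$ parts, of which $m_i(\mu)$ equal $i$, then
$\qbin{k}{m(\mu)}=[k]!_q/\prod_{i\geq1}[m_i(\mu)]!_q$. Recall that
\begin{equation}
\label{q-binomial}
e_k(1,q,\dots,q^{j-1})=q^{\binom k2}\qbin jk,\qquad h_s(1,q,\dots,q^k)=\qbin{k+s}s.
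\end{equation}

Let $u$ be an indeterminate. For a symmetric function $g$ with rational coefficients, define
$g[A]$ and $g[XA]$ by the respective substitutions
\begin{equation*}
p_a\mapsto\frac{1-u^a}{1-q^a},\qquad p_a\mapsto\frac{1-u^a}{1-q^a}\,p_a(\xx).
\end{equation*}
At $u=q^j$ with $j\geq0$, these evaluate $g$ at $1,q,\dots,q^{j-1}$ and at the products
$x_iq^c$ with $0\leq c<j$. Both are polynomials in $u$, so an identity among such expressions
holds as soon as it holds at $u=q^j$ for all large $j$. The polynomials $e_k[A]$ are linearly
independent, since $e_k[A]$ vanishes at $u=1,q,\dots,q^{k-1}$ but not at $u=q^k$.

Replacing $q$ by $1/q$, with $u$ and $\xx$ fixed, multiplies $\frac{1-u^a}{1-q^a}$ by
$-q^a=(-q)^a(-1)^{a-1}$. For $g$ homogeneous of degree $d$, this substitution therefore sends
\begin{equation}
\label{inversion}
g[A]\mapsto(-q)^d(\omega g)[A],\qquad g[XA]\mapsto(-q)^d(\omega g)[XA].
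\end{equation}

\subsection{Hall-Littlewood functions}
For $\ell(\mu)=k\leq j$, the Hall-Littlewood polynomial in $j$ variables is
\begin{equation}
\label{HL-definition}
P_\mu(y_1,\dots,y_j;q)=\frac1{[j-k]!_q\prod_{i\geq1}[m_i(\mu)]!_q}
\sum_{w\in\symm_j}w\Bigg(y_1^{\mu_1}\cdots y_k^{\mu_k}
\prod_{1\leq a<c\leq j}\frac{y_a-qy_c}{y_a-y_c}\Bigg).
\end{equation}
The Kostka-Foulkes polynomials are defined by
\begin{equation}
\label{Kostka}
s_\lambda=\sum_\mu K_{\lambda,\mu}(q)P_\mu,
\end{equation}
and they form a unitriangular matrix for dominance order \cite[III.2, III.6]{Macdonald}.
In particular, $K_{\lambda,\mu}(q)\neq0$ forces $\ell(\lambda)\leq\ell(\mu)$.

The only fact we use about Macdonald functions is that their Schur coefficients are regular at
$t=0$, with
\begin{equation}
\label{Macdonald-zero}
\widetilde H_{\mu'}(\xx;q,0)=q^{b(\mu)}Q'_\mu(\xx;1/q);
\end{equation}
see \cite[Ch.~2]{Hagbook} or \cite[VI.8]{Macdonald}. The functions on the right form a basis.
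So in each degree the transition matrix from the Macdonald basis to the Schur basis is
invertible at $t=0$, and its inverse has no pole there. Hence $\Delta'_f$ specializes at $t=0$
to a $\QQ(q)$-linear operator, with the functions \eqref{Macdonald-zero} as eigenvectors.
Only the $\ell(\mu)$ cells in the first row of $\mu'$ keep a nonzero weight, so that
\begin{equation}
\label{eigenvalue}
\Delta'_f|_{t=0}:\;Q'_\mu(\xx;1/q)\longmapsto f(q,q^2,\dots,q^{\ell(\mu)-1})\cdot Q'_\mu(\xx;1/q).
\end{equation}

\subsection{Ordered multiset partitions}
\label{OMP}
An {\em ordered multiset partition} is a sequence $\sigma=(B_1\mid\dots\mid B_k)$ of nonempty
finite sets of positive integers, called blocks. Its size is $\sum_i|B_i|$, and its monomial is
$\xx^\sigma=\prod_i\prod_{a\in B_i}x_a$. Let $\inv(\sigma)$ count the triples $(i,i',a)$ with
$i<i'$, $a\in B_i$, and $a>\min B_{i'}$. By \cite[Sec.~4]{HRW},
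\begin{equation}
\label{C-definition}
C_{n,k}=\Val_{n,k-1}(\xx;q,0)=\sum_\sigma q^{\inv(\sigma)}\xx^\sigma,
\end{equation}
summed over all $\sigma$ of size $n$ with $k$ blocks. The reader may take this sum as the
definition of $C_{n,k}$.

\section{Polynomial identities}
\label{Polynomial}

The first lemma is the principal specialization of $P_\mu$ \cite[III.2, Ex.~1]{Macdonald},
with partitions grouped by length. We include the proof.

\begin{lemma}
\label{specialization-lemma}
For $n\geq0$ and $\lambda\vdash n$,
\begin{equation}
\label{schur-form}
s_\lambda[A]=\sum_{k=0}^n\langle G_{n,k},s_\lambda\rangle\,e_k[A].
\end{equation}
Consequently,
\begin{equation}
\label{kernel-form}
h_n[XA]=\sum_{k=0}^n e_k[A]\,G_{n,k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=q^j$ with $j>n$, let $\mu\vdash n$ have $k$ parts, and put $y_a=q^{a-1}$ in
\eqref{HL-definition}. If $w$ is not the identity, some value $i+1$ precedes $i$ in
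$w(1),\dots,w(j)$, and the term of $w$ contains the factor $y_{i+1}-qy_i=0$. The term of the
identity is
\begin{equation*}
q^{b(\mu)}\prod_{1\leq a<c\leq j}\frac{1-q^{c-a+1}}{1-q^{c-a}}=q^{b(\mu)}[j]!_q.
\end{equation*}
By \eqref{q-binomial}, then,
\begin{equation*}
P_\mu(1,q,\dots,q^{j-1};q)=q^{b(\mu)}\qbin{k}{m(\mu)}\qbin jk
=q^{\overline b(\mu)}\qbin{k}{m(\mu)}\,e_k[A].
\end{equation*}
Inserting this in \eqref{Kostka} gives \eqref{schur-form}. The Cauchy identity
$h_n[XA]=\sum_{\lambda\vdash n}s_\lambda(\xx)s_\lambda[A]$ then gives \eqref{kernel-form}.
\end{proof}

The second lemma is a form of the classical $q$-Vandermonde identity.

\begin{lemma}
\label{vandermonde-lemma}
For $r\geq1$ we have $h_r[A]=\sum_{k\geq1}e_k[A]\,e_{k-1}(q,q^2,\dots,q^{r-1})$.
\end{lemma}

\begin{proof}
At $u=q^j$, the left side is the sum of $q^{i_1+\dots+i_r}$ over all sequences
$0\leq i_1\leq\dots\leq i_r\leq j-1$. Subtracting $(r-1,\dots,1,0)$ turns these sequences
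bijectively into the $r$-element subsets of $\{1-r,\dots,j-1\}$. Record such a subset by the set
$S\subseteq\{0,\dots,j-1\}$ of its nonnegative elements and the set $T\subseteq\{1,\dots,r-1\}$
of those $a$ for which $-a$ is missing. The pairs that arise are exactly those with $|T|=|S|-1$,
and $i_1+\dots+i_r=\sum_{a\in S}a+\sum_{a\in T}a$. The right side enumerates these pairs
according to $k=|S|$.
\end{proof}

The third lemma uses Wilson's insertion of the largest letter \cite{Wilson}.

\begin{lemma}
\label{insertion-lemma}
For $n\geq1$ we have $e_n[XA]=\sum_{k=1}^n e_k[A]\,C_{n,k}$.
\end{lemma}

\begin{proof}
Let $u=q^j$. The coefficient of $\xx^\alpha=x_1^{\alpha_1}\cdots x_p^{\alpha_p}$ on the left is
$\prod_ie_{\alpha_i}[A]$. Weight an ordered multiset partition $\sigma$ with $k$ blocks by
$q^{\inv(\sigma)}e_k[A]$. We show by induction on $p$ that those with $\xx^\sigma=\xx^\alpha$
have total weight $\prod_ie_{\alpha_i}[A]$. For $p=0$ there is only the empty sequence, of
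weight $1$.

Fix $\sigma$ with $k$ blocks and all letters less than $p$, and insert $a=\alpha_p$ copies of
$p$. Say that $s$ copies become new singleton blocks and the other $a-s$ enter distinct old
blocks. The old inversions persist, and each copy creates one new inversion for each old block
strictly to its right. By \eqref{q-binomial}, the results have total weight
\begin{equation*}
q^{\inv(\sigma)}\sum_{s=0}^a e_{a-s}(1,\dots,q^{k-1})\qbin{k+s}s e_{k+s}[A].
\end{equation*}
Again by \eqref{q-binomial}, $\qbin{k+s}s e_{k+s}[A]=e_k[A]\,e_s(q^k,\dots,q^{j-1})$, both sides
being zero if $k>j$. The total is therefore $q^{\inv(\sigma)}e_k[A]\cdot e_a[A]$. Each ordered
multiset partition with monomial $\xx^\alpha$ arises from exactly one $\sigma$, in exactly one
way, which completes the induction.
\end{proof}

\section{Proofs of the Main Results}
\label{Proofs}

Fix $n\geq1$, so that $G_{n,0}=0$. We treat columns first.

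\begin{proposition}
\label{column-case}
For all $k\geq1$ we have $\omega\Delta'_{e_{k-1}}e_n|_{t=0}=G_{n,k}$.
\end{proposition}

\begin{proof}
Replace $q$ by $1/q$ in \eqref{kernel-form}. By \eqref{inversion}, the result is
\begin{equation}
\label{dual-kernel}
e_n[XA]=\sum_{r=1}^n h_r[A]\,E_{n,r},\qquad\text{where }
E_{n,r}:=(-q)^{r-n}G_{n,r}(\xx;1/q).
\end{equation}
At $u=q$ this says that $e_n=\sum_rE_{n,r}$. Each $E_{n,r}$ is a linear combination of the
$Q'_\mu(\xx;1/q)$ with $\ell(\mu)=r$, so \eqref{eigenvalue} gives, for every $f$,
\begin{equation}
\label{spectral}
\Delta'_fe_n|_{t=0}=\sum_{r=1}^n f(q,\dots,q^{r-1})\,E_{n,r}.
\end{equation}
Now substitute Lemma~\ref{vandermonde-lemma} into \eqref{dual-kernel}, and use \eqref{spectral}
with $f=e_{k-1}$:
\begin{equation*}
e_n[XA]=\sum_{k\geq1}e_k[A]\sum_{r=1}^ne_{k-1}(q,\dots,q^{r-1})\,E_{n,r}
=\sum_{k\geq1}e_k[A]\cdot\Delta'_{e_{k-1}}e_n|_{t=0}.
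\end{equation*}
This is \eqref{generating-identity}. Applying $\omega$ in the variables $\xx$ turns its left
side into $h_n[XA]$. Comparing coefficients of $e_k[A]$ with \eqref{kernel-form} finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Let $m=|\nu|$. Since $\binom k2=\binom{k-1}2+k-1$, definition \eqref{P-definition} says that
\begin{equation}
\label{P-as-coefficient}
P_{\nu,k-1}(q)=q^{m-k+1}\langle G_{m,k-1},s_\nu\rangle.
\end{equation}
This is zero unless $\ell(\nu)\leq k-1\leq m$, by the triangularity of $K_{\nu,\rho}(q)$.
For $r\geq1$, put $\lambda=\nu$ and $u=q^{r-1}$ in \eqref{schur-form} and multiply by $q^m$.
By homogeneity,
\begin{equation*}
s_\nu(q,\dots,q^{r-1})=\sum_{k=\ell(\nu)+1}^{m+1}P_{\nu,k-1}(q)\,e_{k-1}(q,\dots,q^{r-1}).
\end{equation*}
Equation~\eqref{spectral} and Proposition~\ref{column-case} now give
\begin{equation*}
\omega\Delta'_{s_\nu}e_n|_{t=0}
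=\sum_{k=\ell(\nu)+1}^{m+1}P_{\nu,k-1}(q)\cdot\omega\Delta'_{e_{k-1}}e_n|_{t=0}
=\sum_{k=\ell(\nu)+1}^{m+1}P_{\nu,k-1}(q)\,G_{n,k},
\end{equation*}
which is \eqref{main-equation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{delta-zero}]
Comparing coefficients of $e_k[A]$ in Lemma~\ref{insertion-lemma} and in
\eqref{generating-identity} gives $C_{n,k}=\Delta'_{e_{k-1}}e_n|_{t=0}$.
By Proposition~\ref{column-case}, this equals $\omega G_{n,k}$.
\end{proof}

\section{Closing remarks}
\label{Closing}

Equation~\eqref{P-as-coefficient} explains why the inner and outer sums in
Theorem~\ref{main-theorem} look alike: both come from Lemma~\ref{specialization-lemma}, once in
degree $n$ and once in degree $|\nu|$. In a second alphabet $\yy$, the theorem reads
\begin{equation*}
\sum_{\nu\vdash m}s_\nu(\yy)\cdot\omega\Delta'_{s_\nu}e_n(\xx)|_{t=0}
=\sum_{k=1}^{m+1}q^{m-k+1}\,G_{m,k-1}(\yy;q)\,G_{n,k}(\xx;q).
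\end{equation*}
This is the identity from which \cite{HRS2} derives its $\mathrm{Hom}$-space model for
$\Delta'_{s_\nu}e_n|_{t=0}$. We have nothing to add to that derivation.

The use of Lemma~\ref{vandermonde-lemma} reflects the content of the theorem. The functions
$E_{n,1},\dots,E_{n,n}$ are linearly independent, because they are nonzero and involve disjoint
subsets of a basis. So the proof of Proposition~\ref{column-case} can be run backwards: given
Lemma~\ref{specialization-lemma}, the column case in degree $n$ is equivalent to
Lemma~\ref{vandermonde-lemma} for $r\leq n$.

The argument is specific to $t=0$. There the eigenvalue in \eqref{eigenvalue} depends only on
$\ell(\mu)$, so that $e_n$ splits into $n$ simultaneous eigenvectors which a single parameter
$u$ can separate. For general $t$ the eigenvalue depends on the whole partition, and our proof
says nothing about the Schur positivity of $\Delta'_{s_\nu}e_n$.

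\end{document}
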